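\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\de}{\mathrm d}
\newcommand{\Per}{\operatorname{Per}}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Structured deformations without interpenetration of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the relaxation of bulk-surface energies of finite elasticity along sequences of injective, orientation preserving deformations. The bulk density is not bounded from above, and incompressible or rigid bodies are admitted. The relaxed energy of a structured deformation $(g,G)$, with $g\in BV$, has the usual jump and Cantor terms. Its bulk term is an integral over the deformed configuration which couples all material points with the same image. As a consequence, we extend the injective approximation theorem of Del Piero and Owen to $BV$, with a linear bound on the total variation.
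\end{abstract}

\maketitle

\section{Introduction}

This article determines the energy of a \emph{structured deformation} when matter is not allowed to interpenetrate. In the model of Del Piero and Owen \cite{DPO}, a body is deformed by a pair $(g,G)$. The map $g$ is the visible motion, the field $G$ is the part of $\nabla g$ due to smooth distortion, and the remainder comes from slips and openings on a finer scale. Impenetrability is part of their definition: $g$ is injective, and the \emph{accommodation inequality} $0<\det G\le\det\nabla g$ holds. Their Approximation Theorem states that every piecewise smooth pair of this kind is a limit of injective deformations whose gradients converge to $G$.

Choksi and Fonseca \cite{CF} assigned an energy to $(g,G)$ by relaxing
\begin{equation}\label{E}
E(u):=\int_\Omega W(\nabla u)\,\de x+\int_{J_u}\psi([u],\nu_u)\,\de\cH^{N-1}
\end{equation}
along sequences in $SBV$ with $u_n\to g$ and $\nabla u_n\rightharpoonup G$. To do so, they gave up injectivity and the sign of the determinant, and took $W$ finite with polynomial growth. These simplifications are retained in all later developments known to us. We mention the results of \v Silhav\'y \cite{S1,S2}, the extensions to measures \cite{KKMZ}, to linearized elasticity \cite{FMZ}, to general surface terms \cite{DF}, and to other differential operators \cite{DZ}, and we refer to \cite{MMO} for a survey. The classical relaxation theorems for cohesive energies \cite{BBBF,BFM} are also unconstrained. In such theories a body can be shortened by making its pieces overlap, and the accommodation inequality is lost. The relaxation of \eqref{E} among the deformations for which the model was conceived has, to our knowledge, remained open.

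The closest result on impenetrability is due to Giacomini and Ponsiglione \cite{GP}. They proved that the Ciarlet--Ne\v cas condition \cite{CN} is stable in $SBV$ when the area of the cracks is bounded. No such bound is available for \eqref{E}, and injectivity may be lost in the limit, as it is for limits of incompressible maps \cite{BG}. For Sobolev maps, relaxation under determinant constraints is known under restrictions, for instance when the envelope is polyconvex \cite{CD}.

We solve the problem in every dimension, for every $g\in BV$, and for every coercive $W$ which blows up under total compression, see Theorem \ref{relax}. The surface density may be any spatially homogeneous density of the type used in \cite{CF}, or a concave cohesive law. The relaxed energy is not local in the reference configuration, since distant parts of the body can mix and then compete for the same space. It is local in the deformed configuration. For injective $g$ it reduces to an ordinary integral functional, see Corollary \ref{inj}. We also obtain an injective approximation theorem in $BV$, see Theorem \ref{approx}.

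Our starting point is the scheme of Friedrich, Matias, and Zappale \cite{FMZ}, which builds on \cite{BFM,CF}. There the bulk density is a cell problem in which $G$ enters only through its mean, and competitors are pasted into cubes by paying for the mismatch of the traces with total variation. Piecewise constant corrections decouple the gradient from the limit, and exceptional sets are selected with the coarea formula. We use all these devices, with the cubes now chosen in the target. Each of them destroys injectivity on a set of small volume, which need not have small energy. The new part of the argument restores it. We separate the cells of a fine grid in the target by thin gaps, cut the offending material into dyadic cubes, and pack these into the free space. The Cantor part needs a further construction, since it has to be turned into jumps without increasing either its energy or the density of matter.

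Section \ref{s2} contains the statements. The constructions that restore injectivity are in Section \ref{s3}. The relaxation results are proved in Section \ref{s4}, and the approximation theorem in Section \ref{s5}. Appendix \ref{app} lists the facts on $BV$ that we need. We use the following notation.
\begin{itemize}
\item $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain, $1<p<\infty$, and $Q:=(-\frac12,\frac12)^N$. Cubes are parallel to the axes unless stated otherwise.
\item $|P|$ and $\Per(P)$ are the volume and the perimeter of $P$ in $\R^N$, and $\Per(P;V)$ is the perimeter in $V$.
\item $u_\#\mu$ is the push-forward of the measure $\mu$.
\item $D^su$, $D^ju$, $D^cu$ are the singular, jump, and Cantor parts of $Du$, see \cite{AFP}.
\item If $\Phi$ is positively $1$-homogeneous, $\Phi(\sigma)$ is the measure $\Phi(\frac{\de\sigma}{\de|\sigma|})|\sigma|$.
\item $C$ is a generic constant, and $C_\tau\ge1$ may also depend on a parameter $\tau$.
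\end{itemize}

\section{Setting and main results}\label{s2}

\subsection{Injective deformations and approximation theorem}

\begin{definition}
A map $u$ which is approximately differentiable a.e.\ in $V\subset\R^N$ is \emph{admissible on $V$} if $\det\nabla u>0$ a.e.\ in $V$ and
\[
u_\#(\chi_V\det\nabla u\,\cL^N)\le\cL^N .
\]
Finitely many maps with positive Jacobians are \emph{jointly admissible} if the sum of these measures is at most $\cL^N$. We denote by $\mathcal A(\Omega)$ the set of admissible maps in $SBV(\Omega;\R^N)$.
\end{definition}

By the area formula, the inequality means that $u$ is injective outside a null set. Jointly admissible maps form a single admissible map once their domains are translated apart.

\begin{theorem}[Approximation]\label{approx}
Let $g\in BV(\Omega;\R^N)$ and $G\in L^p(\Omega;\R^{N\times N})$, with $\det G>0$ a.e. There exists $\{u_n\}\subset\mathcal A(\Omega)$ with $u_n\to g$ in $L^1$ and $\nabla u_n\to G$ strongly in $L^p$ if and only if
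\begin{equation}\label{acc}
g_\#(\det G\,\cL^N)\le\cL^N .
\end{equation}
In this case the sequence can be chosen so that
\[
\limsup_{n\to\infty}|Du_n|(\Omega)\le C(N)\big(|Dg|(\Omega)+\|G\|_{L^1(\Omega)}\big).
\]
\end{theorem}

For injective $g$, condition \eqref{acc} reads $\det G\le|\det\nabla g|$ a.e.

\subsection{Relaxation}

Let $W\colon\R^{N\times N}\to[0,+\infty]$ be a Borel function, not identically $+\infty$, such that for some $c>0$:
\begin{itemize}
\item[(W1)] $W(F)\ge c|F|^p-\frac1c$;
\item[(W2)] $W(F)=+\infty$ if $\det F\le0$, and $W(F)\to+\infty$ as $\det F\to0^+$.
\end{itemize}
Let $\psi\colon\R^N\times\mathbb S^{N-1}\to[0,+\infty)$ be continuous, and assume:
\begin{itemize}
\item[($\psi$1)] $\psi(-a,-\nu)=\psi(a,\nu)\ge c\min\{|a|,1\}$, and $\psi(\cdot,\nu)$ is subadditive;
\item[($\psi$2)] there is a convex, positively $1$-homogeneous $\Psi\colon\R^{N\times N}\to[0,+\infty)$, with $\Psi\ge c|\cdot|$, such that $\psi(ta,\nu)/t\to\Psi(a\otimes\nu)$ as $t\to0^+$, uniformly for $a,\nu\in\mathbb S^{N-1}$;
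\item[($\psi$3)] for every open $O\subset\Omega$, the functional
\[
\mathcal S(u;O):=\int_O\Psi(\nabla u)\,\de x+\Psi(D^cu)(O)+\int_{O\cap J_u}\psi([u],\nu_u)\,\de\cH^{N-1}
\]
is $L^1$-lower semicontinuous on $BV(O;\R^N)$.
\end{itemize}
Subadditivity gives
\begin{equation}\label{psi}
\psi(a,\nu)\le\Psi(a\otimes\nu),\qquad \psi(a+b,\nu)\le\psi(a,\nu)+C|b| .
\end{equation}

The assumptions hold for $\psi(a,\nu)=\Psi(a\otimes\nu)$, by Reshetnyak's theorem. They also hold for $\psi(a,\nu)=f(|a|)$, where $f$ is concave and nondecreasing and $f(0)=0<f'(0)<\infty$. In that case $\Psi$ is $f'(0)$ times the operator norm, and $\mathcal S(u;\cdot)$ is the least upper bound of the measures $|Df(|u-z|)|$, $z\in\mathbb Q^N$, which gives ($\psi$3), cf.\ \cite{Am}.

For $(g,G)\in BV(\Omega;\R^N)\times L^p(\Omega;\R^{N\times N})$ we set
\[
I(g,G):=\inf\Big\{\liminf_{n\to\infty}E(u_n)\colon u_n\in\mathcal A(\Omega),\ u_n\to g\text{ in }L^1,\ \nabla u_n\rightharpoonup G\text{ in }L^p\Big\}.
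\]

The bulk density of $I$ is a function of a \emph{list} $\bA=(A_j,B_j)_j$ of pairs of matrices, with all $A_j$ invertible. Each pair describes one sheet of material. Let the list be finite and put $V_j:=A_j^{-1}Q$. A \emph{competitor} is a jointly admissible family $u_j\in SBV(V_j;\R^N)$ with
\[
u_j\in\overline Q\ \text{ a.e.},\qquad \fint_{V_j}\nabla u_j\,\de x=B_j .
\]
We extend $u_j$ by $A_jx$ outside $V_j$, and take the infimum over all competitors:
\[
m(\bA):=\inf\sum_j\Big(\int_{V_j}W(\nabla u_j)\,\de x+\Psi(D^su_j)(\overline{V_j})\Big)\in[0,+\infty].
\]
Let $H$ be the lower semicontinuous envelope of $m$ among lists of the same length, with $H(\emptyset):=0$. Deleting a sheet does not increase $H$. For a countable list, we let $H$ be the supremum over its finite sublists.

Suppose that $\det\nabla g\ne0$ a.e. With the convention (A1) on preimages, we put
\[
\bA_{g,G}(y):=\big(\nabla g(x),G(x)\big)_{x\in g^{-1}(y)},\qquad \rho(\bA):=\sum_j\frac1{|\det A_j|}.
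\]
Then $\rho_g(y):=\rho(\bA_{g,G}(y))$ is the density of $g_\#\cL^N$. By (A1), the function $y\mapsto H(\bA_{g,G}(y))$ is measurable.

\begin{theorem}[Relaxation]\label{relax}
Assume {\rm(W1)--(W2)} and {\rm($\psi$1)--($\psi$3)}, and let $(g,G)\in BV(\Omega;\R^N)\times L^p(\Omega;\R^{N\times N})$. If $\det\nabla g\neq0$ a.e., then
\begin{equation}\label{rep}
I(g,G)=\int_{\R^N}H\big(\bA_{g,G}(y)\big)\,\de y+\Psi(D^cg)(\Omega)+\int_{J_g}\psi([g],\nu_g)\,\de\cH^{N-1}.
\end{equation}
Otherwise $I(g,G)=+\infty$.
\end{theorem}

The area formula gives the following special case.

\begin{corollary}\label{inj}
If $g$ is injective outside a null set and $\det\nabla g\ne0$ a.e., the first term in \eqref{rep} equals $\int_\Omega|\det\nabla g|\,H\big((\nabla g,G)\big)\,\de x$.
\end{corollary}

For the surface densities of \cite{CF}, no semicontinuity assumption is needed. The envelope $\Psi$ below is the one found in \cite{S2} for the unconstrained problem.

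\begin{theorem}[Homogeneous surface densities]\label{hom}
Assume {\rm(W1)--(W2)}. Let $\psi$ be continuous, satisfy {\rm($\psi$1)}, and be positively $1$-homogeneous in $a$. Put
\[
\Psi(X):=\inf\Big\{\sum_i\psi(a_i,\nu_i)\colon X=\sum_ia_i\otimes\nu_i\Big\},\qquad\bar\psi(a,\nu):=\Psi(a\otimes\nu).
\]
Then Theorem \ref{relax} holds with $\bar\psi$ in place of $\psi$ on the right-hand side of \eqref{rep}.
\end{theorem}

To describe the resistance to compression, let $\theta\colon\R\to[0,+\infty]$ be the function whose epigraph is the closed convex hull of the quadrants $[\det F,\infty)\times[W(F),\infty)$ with $W(F)<\infty$. It is convex and nonincreasing, and $\theta(t)\to\infty$ as $t\to0^+$ by (W2). Put $\Theta(\rho):=\rho\,\theta(1/\rho)$ and $\Theta(0):=0$. Then $\Theta$ is convex, nondecreasing, lower semicontinuous, and superlinear.

\begin{proposition}[Properties of the relaxed density]\label{prop}
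Let $\bA$ be a finite or countable list with $\rho(\bA)<\infty$.
\begin{itemize}
\item[(i)] $H(\bA)\ge\Theta(\rho(\bA))$.
\item[(ii)] If $\det B_j>0$ for all $j$ and $\sum_j\det B_j/|\det A_j|\le1$, then
\[
H(\bA)\le\sum_j\frac{W(B_j)+C(|A_j|+|B_j|)}{|\det A_j|},
\]
where $C$ depends only on $N$ and $\Psi$.
\end{itemize}
\end{proposition}

\begin{remark}
\rm (i) If $W(F)<\infty$, then $H$ is finite on the single pair $(F,F)$ and grows superlinearly on $k$ copies of it. Thus $H$ is not additive over the sheets.

(ii) Let $W$ be incompressible, that is, infinite where $\det F\ne1$. By Theorem \ref{relax} and Proposition \ref{prop}, $I(g,G)$ is finite for some $G$ if and only if $g_\#\cL^N\le\cL^N$. This includes rigid bodies.

(iii) Deleting every reference to $G$ and $B_j$ in Section \ref{s4} gives the same formula for the $L^1$-relaxation of $E$ on $\mathcal A(\Omega)$, with no mean constraints in the cell problem.

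(iv) If $\psi\ge c|a|$, sequences with bounded energy are, up to translations, precompact for the convergence that defines $I$. For bounded $\psi$ there may also be limits outside $BV$, which we do not treat. Nor do we impose boundary conditions.
\end{remark}

\section{Cutting and repacking}\label{s3}

Adding a constant to $W$ changes both sides of \eqref{rep} by the same amount. We may therefore assume $W\ge1$, so that $1+|F|^p\le CW(F)$. Fix $F_0$ with $W(F_0)<\infty$, and let $t_0:=\det F_0$. Then
\begin{equation}\label{Th}
\theta\ge1,\qquad\theta(t_0)\le C,\qquad \Theta(\rho)\ge\rho,\qquad\Theta(\rho)\le C\rho\ \text{ if }\rho\le1/t_0 .
\end{equation}
Throughout, $\tau\in(0,1)$. If $T$ is $Q$ or the unit ball, a change of variables shows that
\begin{equation}\label{par}
\cH^{N-1}(\partial(A^{-1}T))\le C(N)|A|\,|A^{-1}T| .
\end{equation}

The first lemma is an injective substitute, for constant fields, of the theorem of Alberti \cite{Al1} used in \cite{CF,FMZ}.

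\begin{lemma}[Change of gradient]\label{grad}
Let $|\det A|=|\det B|>0$, let $V$ be bounded and open, and let $\ell$ be affine with $\nabla\ell=A$. There is an a.e.\ injective $u\colon V\to\ell(V)$ such that $\nabla u=B$ a.e., $(u-\ell)\chi_V\in SBV(\R^N;\R^N)$, and
\[
|D^s((u-\ell)\chi_V)|(\R^N)\le C(N)(|A|+|B|)|V| .
\]
\end{lemma}

\begin{proof}
Write $X\to Y$ if there is a bounded, open, convex set $T$ with
\[
XT=YT,\qquad\int_{\partial T}|(X-Y)x|\,\de\cH^{N-1}\le C(N)(|X|+|Y|)|T| .
\]
If $A\to B$, cover $V$ up to a null set by disjoint sets $x_i+r_iT\subset V$. On each of them put $u(x)=\ell(x_i)+B(x-x_i)$, which has the same image there as $\ell$. The corrections are summable in the $BV$ norm, and the statement follows. The construction can be repeated on each piece. So it suffices to join $A$ to $B$ by at most $C(N)$ moves, through matrices of norm at most $C(N)(|A|+|B|)$.

Let $R$ be orthogonal. Then $X\to XR$, with $T$ the unit ball. Also $X\to RX$, with $T$ the preimage of the unit ball under $X$, by \eqref{par}. Hence we may assume that $A$ and $B$ are diagonal with positive entries.

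Let $X=\operatorname{diag}(\alpha_i)$, let $\beta_1,\beta_2>0$ satisfy $\beta_1\beta_2=\alpha_1\alpha_2$, and put
\[
Yx:=(\beta_2x_2,\beta_1x_1,\alpha_3x_3,\dots,\alpha_Nx_N).
\]
Take $T=\prod_i(-l_i,l_i)$, with $l_2=\alpha_1$ and $l_i=\beta_2$ for $i\ne2$. Then $XT=YT$, and
\[
\frac1{|T|}\int_{\partial T}|(X-Y)x|\,\de\cH^{N-1}\le C(\alpha_1l_1+\alpha_2l_2)\Big(\frac1{l_1}+\frac1{l_2}\Big)=C(\alpha_1+\alpha_2+\beta_1+\beta_2).
\]
So $X\to Y\to\operatorname{diag}(\beta_1,\beta_2,\alpha_3,\dots,\alpha_N)$, and any two diagonal entries can be changed while their product is kept. Choose one entry above and one below its value in $B$, and move both towards these values until one is reached. After at most $N-1$ such steps we arrive at $B$.
\end{proof}

The next lemma is a form of the boxing inequality \cite{Gu} in which almost no volume is wasted.

\begin{lemma}\label{box}
Let $P$ be a bounded set of finite perimeter and let $L>0$. Up to a null set, $P$ is covered by disjoint cubes $Q_i$ of the dyadic system generated by $[0,L)^N$, with
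\[
\sum_i|Q_i|\le(1+\tau/3)|P|,\qquad\sum_i\Per(Q_i)\le C_\tau\Per(P).
\]
\end{lemma}

\begin{proof}
Assume $|P|>0$, and let $\kappa=\tau/9$. For a cube $q$ of side $l$, the Poincar\'e inequality gives
\begin{equation}\label{iso}
|q\cap P|\,|q\setminus P|\le Cl|q|\Per(P;\mathring q).
\end{equation}
Call a dyadic cube of side $h$ \emph{full} if $|q\setminus P|\le\kappa|q|$. By \eqref{iso}, the part $P'$ of $P$ outside the full cubes satisfies $|P'|\le C\kappa^{-1}h\Per(P)$. We choose $h$ comparable to $\kappa^2|P|/\Per(P)$ so that $2^{N+1}|P'|\le\kappa|P|$. The full cubes have total volume at most $(1+2\kappa)|P|$, and total perimeter at most $C|P|/h\le C_\tau\Per(P)$.

Inside the other cubes of side $h$, take the maximal dyadic cubes in which $P$ has density greater than $2^{-N-1}$. They cover almost all of $P'$, and their total volume is at most $\kappa|P|$. In each of them the density is at most $1-\kappa$: either the cube has side $h$, or the density is at most $\frac12$ by maximality. So \eqref{iso} gives $\Per(Q_i)\le C_\tau\Per(P;\mathring Q_i)$, and we sum over $i$.
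\end{proof}

\begin{lemma}[Packing]\label{pack}
Let $P$ be a bounded set of finite perimeter, and let $R$ be a cube with centre $z$ and side $d$. Assume $\theta(t)<\infty$ and $(1+\tau)t|P|\le d^N$. Then there is an admissible $w\colon P\to\overline R$ such that $(w-z)\chi_P\in SBV(\R^N;\R^N)$ and
\[
\int_PW(\nabla w)\,\de x+|D^s((w-z)\chi_P)|(\R^N)\le C\theta(t)|P|+C_\tau d\Per(P).
\]
\end{lemma}

\begin{proof}
By \eqref{Th} we may replace $t$ by $\min\{t,t_0\}$. Let $\beta^N:=(1+\tau/3)t$. By the definition of $\theta$, there is a finite convex combination with
\[
\sum_i\omega_i\det F_i\le\beta^N,\qquad\sum_i\omega_iW(F_i)\le2\theta(t).
\]
Cut $Q$ into slabs of widths $\omega_i$ orthogonal to $e_1$. There is a continuous injective map of $Q$ into $\beta Q$ whose gradient on the $i$-th slab is $A_i=\operatorname{diag}(\beta^{1-N}\det F_i,\beta,\dots,\beta)$. We have $\sum_i\omega_i|A_i|\le C\beta\le C$. Applying Lemma \ref{grad} on each slab, with $B=F_i$, gives an admissible $w_0\colon Q\to\beta Q$ with
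\[
\int_QW(\nabla w_0)\,\de x+|D^sw_0|(Q)\le C\theta(t).
\]

Apply Lemma \ref{box} with $L=d/\beta$. Since $(1+\tau/3)^2\le1+\tau$, we have $\sum_i|Q_i|\le L^N$. The cubes $Q_i$ can therefore be translated to disjoint positions in $[0,L)^N$. Indeed, if they are placed in dyadic positions in decreasing order of size, the unused space is always a nonempty union of dyadic cubes of the current size. After scaling by $\beta$, this gives disjoint cubes $R_i\subset R$ whose sides are $\beta$ times those of $Q_i$.

On $P\cap Q_i$, let $w$ be the rescaled copy of $w_0$ which maps $Q_i$ into $R_i$. By (A3), the contribution of this piece to the left-hand side is at most
\[
C\theta(t)|Q_i|+Cd\big(\Per(P;\mathring Q_i)+\Per(Q_i)\big).
\]
Summing over $i$ concludes the proof.
\end{proof}

Given $s>0$ and $b\in[0,s)^N$, we call the cubes $q_l:=b+s(l+[0,1)^N)$, $l\in\Z^N$, the \emph{cells}. We set $\gamma:=\tau^N/(2t_0)$.

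\begin{lemma}[Making room]\label{room}
Let $V$ be bounded and open. Let $v\in SBV(V;\R^N)$ and $\lambda\in SBV(V;\Z^N)$ satisfy $v(x)\in\overline{q_{\lambda(x)}}$ a.e. Let $Z\subset V$, and put
\[
Z_l:=Z\cap\{\lambda=l\},\qquad\mathcal I:=\{l\colon|Z_l|>\gamma s^N\}.
\]
Assume that $v$ is admissible on $V\setminus Z$ and constant on each $Z_l$, and that $\{\lambda=l\}\subset Z$ for all $l\in\mathcal I$. Assume also that
\[
X:=\tau s|D\lambda|(V)+C_\tau s\sum_l\Per(Z_l)+|Z|+s^N\sum_{l\in\mathcal I}\Theta\Big(\frac{|Z_l|}{(1+\tau)s^N}\Big)<\infty .
\]
Then there is an admissible $u\in SBV(V;\R^N)$ such that $|u-(1+\tau)v|\le Cs$ in $V$, $\nabla u=\nabla v$ in $V\setminus Z$, and
\begin{equation}\label{roomest}
\int_ZW(\nabla u)\,\de x+|D^s(u-v)|(V)\le CX .
\end{equation}
\end{lemma}

\begin{proof}
Put $u:=v+\tau s\lambda$ on $V\setminus Z$. The material in $q_l$ is moved into one corner of the enlarged cell
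\[
\hat q_l:=b+(1+\tau)s(l+[0,1)^N).
\]
The enlarged cells are disjoint, and in each of them a cube of side $\tau s$ remains free in the opposite corner. If $l\notin\mathcal I$, we map $Z_l$ into this free cube by Lemma \ref{pack}, with $t=t_0$. If $l\in\mathcal I$, all of $\hat q_l$ is free. We then map $Z_l$ into $\hat q_l$, with $t=(1+\tau)s^N/|Z_l|$. This is allowed because $N\ge2$, and
\[
\theta(t)|Z_l|=(1+\tau)s^N\,\Theta\Big(\frac{|Z_l|}{(1+\tau)s^N}\Big).
\]

The resulting map $u$ is admissible and satisfies $u(x)\in\overline{\hat q_{\lambda(x)}}$, so $|u-(1+\tau)v|\le Cs$. On $Z_l$, the function $u-v-\tau s\lambda$ is the function $w-z$ of Lemma \ref{pack} plus a constant of size at most $Cs$. Summing over $l$ gives $u\in SBV$ and \eqref{roomest}.
\end{proof}

\begin{corollary}\label{tiny}
Let $v\in SBV(V;\R^N)$ be admissible on $V\setminus Z$, where $Z$ is a finite disjoint union of sets $P_k$ of finite perimeter on which $v$ is constant. If $|Z|\le\gamma s^N$, the conclusion of Lemma \ref{room} holds with
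\[
X=\tau|Dv|(V)+C_\tau s\sum_k\Per(P_k)+|Z| .
\]
\end{corollary}

\begin{proof}
Let $\lambda(x)$ be the label of the cell which contains $v(x)$. By (A2), we can choose $b$ so that $s|D\lambda|(V)\le C|Dv|(V)$. On each $P_k$, replace $v$ by the centre of its cell. This changes $Dv$ by at most $Cs\sum_k\Per(P_k)$ in total variation. Lemma \ref{room} now applies, with $\mathcal I=\emptyset$.
\end{proof}

\section{Proof of the relaxation results}\label{s4}

\begin{proof}[Proof of Proposition \ref{prop}]
It suffices to treat finite lists. For a competitor we have $\sum_j|V_j|=\rho(\bA)$ and $\sum_j\int_{V_j}\det\nabla u_j\,\de x\le1$. Jensen's inequality gives $m(\bA)\ge\Theta(\rho(\bA))$, and (i) follows since $\Theta$ is lower semicontinuous.

For (ii), choose disjoint slabs in $Q$, orthogonal to $e_1$, of widths $\det B_j/|\det A_j|$. Compose $x\mapsto A_jx$ with the contraction of the first coordinate which maps $Q$ onto the $j$-th slab. The gradient of the composition has norm at most $|A_j|$, and its determinant has modulus $\det B_j$. Lemma \ref{grad} on $V_j$ gives a competitor with $\nabla u_j=B_j$. By \eqref{par}, the additional mismatch on $\partial V_j$ costs at most $C|A_j||V_j|$.
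\end{proof}

We denote the right-hand side of \eqref{rep} by $\mathcal F(g,G)$.

\subsection{The lower bound}

Let $u_n\in\mathcal A(\Omega)$ converge to $(g,G)$ as in the definition of $I$, with $E(u_n)$ converging to a finite limit. Along a subsequence, the measures $\mu_n$ given by the energy density in \eqref{E} converge weakly* in $\Omega$ to a measure $\mu=f\cL^N+\mu^s$. We may also assume $|\nabla u_n|\rightharpoonup\phi$ in $L^p$ and $u_n\to g$ a.e. We show that $\det\nabla g\ne0$ a.e.\ and that $\mu(\Omega)\ge\mathcal F(g,G)$.

\emph{Step 1: The Jacobian.} For $O\subset\R^N$ open and $t>0$, Fatou's lemma and admissibility give
\[
|g^{-1}(O)|\le\liminf_n|u_n^{-1}(O)|\le\sup_n|\{\det\nabla u_n\le t\}|+|O|/t .
\]
By (W2), the supremum tends to $0$ with $t$. So preimages of null sets under $g$ are null. The image of $\{\det\nabla g=0\}$ is null by the area formula, hence this set is null.

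\emph{Step 2: The singular part.} By ($\psi$3), for every open $O\Subset\Omega$ we have $\mathcal S(g;O)\le(\mu+C\phi\cL^N)(\overline O)$. Hence $\mathcal S(g;\cdot)\le\mu+C\phi\cL^N$ as measures. Taking singular parts, we see that $\mu^s(\Omega)$ is at least the sum of the last two terms in \eqref{rep}.

\emph{Step 3: Simultaneous blow-up.} We use the method of \cite{FM} at several points at once. Let $x_1,\dots,x_k$ be distinct points with the same image $y$. Assume that they are differentiability points of $g$ as in (A1), that $A_j:=\nabla g(x_j)$ is invertible, that they are Lebesgue points of $G$ and $f$, and that $\mu^s$ has density zero there. With $B_j:=G(x_j)$, we claim that
\begin{equation}\label{claim}
H\big((A_j,B_j)_{j\le k}\big)\le L:=\sum_j\frac{f(x_j)}{|\det A_j|}.
\end{equation}
For a.e.\ $y$ all preimages have these properties. Taking the supremum over finite sublists and using the area formula, \eqref{claim} gives $\int H(\bA_{g,G})\,\de y\le\int_\Omega f\,\de x$, which completes the lower bound.

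For small $r$, the maps $z\mapsto(u_n(x_j+rz)-y)/r$ on $V_j=A_j^{-1}Q$ are jointly admissible. We regard them as one map on the union $V$ of the sets $V_j$, translated apart, and we let $\ell$ be the map equal to $A_jz$ on $V_j$. A diagonal argument gives $r_n\to0$ and admissible maps $v_n\to\ell$ in $L^1(V)$, with $\fint_{V_j}\nabla v_n\,\de z\to B_j$ and
\begin{equation}\label{blow}
\limsup_n\Big(\int_VW(\nabla v_n)\,\de z+\int_{J_{v_n}}\frac{\psi(r_n[v_n],\nu_{v_n})}{r_n}\,\de\cH^{N-1}\Big)\le L .
\end{equation}
Until the end of the proof, constants may depend on the points $x_j$.

\emph{Step 4: The exceptional set.} Let $d_n:=\min\{|v_n-\ell|,1\}$. By ($\psi$1) and \eqref{blow}, $|Dd_n|(V)\le C$. Choose $\delta_n\to0$ with $\|d_n\|_{L^1}\le\delta_n^{2N+4}$. The coarea formula gives $s_n\in(\delta_n^2,\delta_n)$ such that $Z_n:=\{d_n>s_n\}$ satisfies $s_n\Per(Z_n;V)\le C/|\log\delta_n|$. Consequently
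\[
s_n\Per(Z_n)\to0,\qquad|Z_n|\le s_n^{N+1}.
\]
Cut $Z_n$ by a grid of side $s_n$. By Fubini's theorem, the grid can be translated so that the pieces $P_i$ satisfy
\[
s_n\sum_i\Per(P_i)\le s_n\Per(Z_n)+C|Z_n|\to0 .
\]
Let $\tilde v_n$ equal $v_n$ outside $Z_n$, and on each $P_i$ let it be a value of $\ell$ at a point of $P_i$. Then $|\tilde v_n-\ell|\le Cs_n$. The jumps on the boundaries of the pieces have total variation $o(1)$. The other jumps of $\tilde v_n$ are jumps of $v_n$ of size at most $2s_n$. So ($\psi$2) and \eqref{blow} give
\[
\int_{V\setminus Z_n}W(\nabla\tilde v_n)\,\de z+\Psi(D^s\tilde v_n)(V)\le L+o(1).
\]
In particular, $|D\tilde v_n|(V)\le C$.

\emph{Step 5: Conclusion.} Fix $\tau$. For large $n$, Corollary \ref{tiny} applies to $\tilde v_n$, with $s=s_n$. It gives an admissible $w_n$ with $|w_n-(1+\tau)\ell|\le Cs_n$ and
\[
\int_VW(\nabla w_n)\,\de z+\Psi(D^sw_n)(V)\le L+C\tau+o(1).
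\]
The gradients of $w_n$ and $v_n$ are bounded in $L^p$ and agree outside $Z_n$. Hence $B_j^n:=\fint_{V_j}\nabla w_n\,\de z\to B_j$.

Put $\sigma:=1+2\tau$. For large $n$, the map $z\mapsto w_n(\sigma z)/\sigma$ has values in $Q$, so it is a competitor for $(\sigma A_j,B_j^n)_j$. Its trace differs from the boundary datum by at most $C\tau$. Therefore $m((\sigma A_j,B^n_j)_j)\le L+C\tau+o(1)$. Letting $n\to\infty$ and then $\tau\to0$, we obtain \eqref{claim}. \qed

\subsection{The upper bound}

Assume that $\det\nabla g\ne0$ a.e.\ and that $\mathcal F(g,G)<\infty$. Write $\rho:=\rho_g$. By Proposition \ref{prop}(i), $\Theta(\rho)\in L^1(\R^N)$. Given $\tau$, we construct $u\in\mathcal A(\Omega)$ with $E(u)\le\mathcal F(g,G)+C\tau$, which converges to $(g,G)$ as $\tau\to0$. The constants $C$ may depend on $g$ and $G$, but not on the parameters chosen below.

\emph{Step 1: Choice of the parameters.} Fix an integer $K\ge C_\tau/\tau$, with $C_\tau$ from Lemma \ref{room}. Choose a Borel set $J\subset J_g$ with
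\[
\cH^{N-1}(J)<\infty,\qquad|D^jg|(\Omega\setminus J)\le K^{-2}.
\]
By (A4), a sufficiently fine grid divides $\Omega$ into open sets $\Omega_1,\dots,\Omega_{n_0}$ for which there are unit vectors $a_\alpha,\nu_\alpha$ with
\begin{equation}\label{polar}
\sum_\alpha\int_{\Omega_\alpha}\Big|\frac{\de D^cg}{\de|D^cg|}-a_\alpha\otimes\nu_\alpha\Big|\,\de|D^cg|\le K^{-2}.
\end{equation}
Next, fix $\epsilon>0$ with $(\sqrt N+2)^Nn_0\epsilon^N\le\gamma/2$. Then fix $\delta\in(0,\tau)$ so small that $\delta K^{2N}\le\gamma/2$ and
\begin{equation}\label{delta}
|Z|\le\delta(1+|\Omega|)\quad\Longrightarrow\quad|Z|\le\epsilon K^{-2}\ \text{ and }\ \int_Z|\nabla g|\,\de x\le K^{-2}.
\end{equation}
Finally, $s$ will be small depending on all these choices. We set $r:=K^2s$, and we use the cells of side $s$ with $b=0$.

\emph{Step 2: Good cubes in the target.} By (A1), almost all of $\Omega$ is a disjoint union of compact sets $S_j$ on which $g$ and $\nabla g$ agree with a $C^1$-diffeomorphism $g_j$ and its gradient. Here $g_j$ is defined on an open set $O_j\supset S_j$. The densities $\rho_k$ of $g_\#(\chi_{S_1\cup\dots\cup S_k}\cL^N)$ increase to $\rho$. So the sets
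\[
T_k:=\{\rho-\rho_k<\delta\min\{1,\rho\}\}
\]
increase to $\{\rho>0\}$, up to a null set. Fix $k$ with $\int_{\R^N\setminus T_k}\Theta(\rho)\,\de y<\delta$. Shrink $O_1,\dots,O_k$ so that they are disjoint and contained in $\Omega$.

We call an open cube $R$ of side $r$ \emph{good} if there is a list $\bA'=(A_j',B_j')_j$, indexed by a subset of $\{1,\dots,k\}$, and there are affine maps $\ell_j$ with gradient $A_j'$, such that the sets $V_j':=\ell_j^{-1}(R)$ satisfy:
\begin{itemize}
\item[(G1)] $\overline{V_j'}\subset O_j\cap g_j^{-1}(R)$ and $\operatorname{diam}V_j'\le\delta$;
\item[(G2)] $|g^{-1}(R)\setminus\bigcup_jV_j'|\le\delta\min\{r^N,|g^{-1}(R)|\}$;
\item[(G3)] $r^Nm(\bA')<\int_RH(\bA_{g,G})\,\de y+\delta|g^{-1}(R)|$;
\item[(G4)] with $g^{\rm out}$ denoting the outer trace,
\[
\int_{V_j'}\big(|g-\ell_j|+|\nabla g-A_j'|+|G-B_j'|\big)\,\de x+\int_{\partial V_j'}|g^{\rm out}-\ell_j|\,\de\cH^{N-1}\le\delta|V_j'| .
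\]
\end{itemize}

We claim that, for a.e.\ $y\in T_k$, every sufficiently small cube containing $y$ is good. Let $y$ be a Lebesgue point of $\rho$ and of $H(\bA_{g,G})$. We may assume that its preimages $x_j\in S_j$, $j\le k$, are density points of $S_j$, Lebesgue points of $G$, and differentiability points as in (A1). Let $\bA=(A_j,B_j)_j$ be the corresponding finite sublist of $\bA_{g,G}(y)$.

For $\sigma>1$, replacing competitors by $u_j(\sigma x)/\sigma$ and using \eqref{par} shows that, for every finite list,
\[
m\big((\sigma\tilde A_j,\tilde B_j)_j\big)\le m\big((\tilde A_j,\tilde B_j)_j\big)+C(\sigma-1)\sum_j\frac{|\tilde A_j|}{|\det\tilde A_j|}.
\]
By this inequality and the definition of $H$, there are lists $\bA'$ arbitrarily close to $\bA$ with
\[
m(\bA')<H(\bA)+\delta\rho(y),\qquad(A_j')^{-1}\overline Q\subset A_j^{-1}Q .
\]
If $R$ has centre $z$, let $\ell_j$ have gradient $A'_j$ and map $x_j+A_j^{-1}(z-y)$ to $z$. For small $r$, (G1) follows from the differentiability of $g_j$, and (G3) from the choice of $y$. Since $V_j'\cap S_j\subset g^{-1}(R)$, the left-hand side of (G2) is at most $(\rho(y)-\rho(\bA')+o(1))r^N$. As $\rho(\bA)=\rho_k(y)$, (G2) holds for small $r$ if $\bA'$ is close enough to $\bA$. So does (G4), by (A1) and the trace inequality. This proves the claim.

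By the claim and Fatou's lemma, for all small $r$ there are finitely many good cubes of the grid $r\Z^N$ whose union $Y$ satisfies
\begin{equation}\label{Y}
\int_{\R^N\setminus Y}\Theta(\rho)\,\de y\le\delta .
\end{equation}
By (G1), the parallelepipeds $V'$ belonging to these cubes have disjoint closures. Let $Z$ be the complement in $\Omega$ of these closures. By (G2), \eqref{Y}, and \eqref{Th}, we have $|Z|\le\delta(1+|\Omega|)$, so \eqref{delta} applies.

Let $\Sigma$ be the union of all the boundaries $\partial V'$ and $\partial\Omega_\alpha$. By \eqref{par} and (G4), the former have total area at most $Cr^{-1}\sum|A'||V'|\le C/r$. Hence, for small $s$,
\begin{equation}\label{Sig}
Ks\,\cH^{N-1}(\Sigma\cup J)\le C/K .
\end{equation}

\emph{Step 3: Definition of $v$ and $\lambda$ outside $Z$.} For each chosen cube $R$, take a competitor $(u_j)_j$ for $\bA'$ whose energy still satisfies the strict inequality (G3). For each cell $q_l$ of $R$, with centre $z_l$, put
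\[
\lambda:=l,\qquad v(x):=z_l+s\,u_j\Big(\frac{x-\ell_j^{-1}(z_l)}{s}\Big)\qquad\text{on }\ell_j^{-1}(q_l).
\]
Then $v$ is admissible on $\Omega\setminus Z$. On $V_j'$ we have $|v-\ell_j|\le Cs$, and the mean of $\nabla v$ is $B_j'$.

\emph{Step 4: Definition of $v$ and $\lambda$ on $Z$.} We let points move by $Ks$ in the direction of the Cantor part, but only by $s$ in the other directions. This leaves enough freedom to keep the volume sent to each cell almost unchanged.

Fix $\alpha$. Put $U_\alpha:=Z\cap\Omega_\alpha$ and $U_\alpha^*:=U_\alpha\setminus J$. Let $\Lambda_\alpha\le\Psi$ be linear, with equality at $a_\alpha\otimes\nu_\alpha$, and put $\Psi_\alpha:=\Psi-\Lambda_\alpha$. Let $\Delta_\alpha(X)$ be the distance of $X$ from the ray spanned by $a_\alpha\otimes\nu_\alpha$. Then $0\le\Psi_\alpha\le C\Delta_\alpha$. By \eqref{polar}, \eqref{delta}, and the choice of $J$, the numbers $\eta_\alpha:=\Delta_\alpha(Dg)(U_\alpha^*)$ satisfy $\sum_\alpha\eta_\alpha\le3K^{-2}$.

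Complete $b_1:=a_\alpha$ to an orthonormal basis $b_1,\dots,b_N$, and set
\[
\zeta_1:=\Big\lfloor\frac{g\cdot b_1}{Ks}-t\Big\rfloor,\qquad\zeta_i:=\Big\lfloor\frac{g\cdot b_i}{s}-t\Big\rfloor\quad(i\ge2).
\]
On $U_\alpha^*$, the measures $\Psi_\alpha(a_\alpha\otimes D(g\cdot b_1))$ and $|D(g\cdot b_i)|$, $i\ge2$, have mass at most $C\eta_\alpha$. By (A2), we can choose $t\in(0,1)$ such that $\zeta\in BV(\Omega;\Z^N)$ and
\begin{equation}\label{zeta}
\Big(Ks\,\Psi_\alpha(a_\alpha\otimes D\zeta_1)+s|D\zeta_1|+Ks\sum_{i\ge2}|D\zeta_i|\Big)(U_\alpha^*)\le CK\eta_\alpha+\frac{|Dg|(U_\alpha)}{K}.
\end{equation}
Also choose a grid of side $\epsilon s$ in the reference configuration, whose faces $\Gamma$ satisfy $\cH^{N-1}(\Gamma\cap Z)\le N|Z|/(\epsilon s)$.

Each level set $P$ of $\zeta$ in $U_\alpha$ is mapped by $g$ into a box with one side $Ks$, parallel to $a_\alpha$, and the other sides $s$. Let $q_{l_1},q_{l_2},\dots$ be the cells which meet this box. Cut $P$ along $\Gamma$, and go through the pieces in any order. Give them the label $\lambda=l_1$ until their total volume reaches $|P\cap g^{-1}(q_{l_1})|$, then continue with $l_2$, and so on. In this way almost every point of $P$ is labelled, and
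\[
|P\cap\{\lambda=l\}|\le|P\cap g^{-1}(q_l)|+(\epsilon s)^N .
\]
For each $\alpha$, a cell meets at most $(\sqrt N+2)^N$ boxes. By the choice of $\epsilon$, the sets $Z_l=Z\cap\{\lambda=l\}$ therefore satisfy
\begin{equation}\label{mass}
|Z_l|\le|Z\cap g^{-1}(q_l)|+\gamma s^N/2 .
\end{equation}
On $Z_l$, let $v$ be the centre of $q_l$. Then
\begin{equation}\label{close}
|v-g|\le CKs\quad\text{in }Z .
\end{equation}

\emph{Step 5: The energy of $v$.} In $U_\alpha$, the map $v$ is piecewise constant and jumps only on $\Gamma\cup J_\zeta$. At a jump point with $[\zeta_1]\ne0$, the shape of the boxes gives
\[
[v]=\vartheta Ks[\zeta_1]a_\alpha+O\Big(s\sum_i|[\zeta_i]|\Big)\quad\text{for some }\vartheta\in[0,2].
\]
At a jump point with $[\zeta_1]=0$, we have $|[v]|\le CKs(\sum_{i\ge2}|[\zeta_i]|+\chi_\Gamma)$. Since $\Psi_\alpha$ is nonnegative, $1$-homogeneous, and Lipschitz, \eqref{zeta} and \eqref{delta} give
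\begin{equation}\label{exc}
\sum_\alpha\Big(\Psi_\alpha(Dv)(U_\alpha^*)+s\,\cH^{N-1}(J_v\cap U_\alpha^*)\Big)\le C\Big(K\sum_\alpha\eta_\alpha+\frac1K+\frac{K|Z|}{\epsilon}\Big)\le\frac CK .
\end{equation}

The linear part $\Lambda_\alpha$ is determined by boundary values. The derivative of $(v-g)\chi_{U_\alpha}$ has total integral zero. So (A3), \eqref{close}, and \eqref{Sig} imply
\[
\sum_\alpha\big|D(v-g)(U_\alpha^*)\big|\le CKs\,\cH^{N-1}(\Sigma\cup J)\le C/K .
\]
We write $\Psi=\Psi_\alpha+\Lambda_\alpha$ for $v$, and we use $\Lambda_\alpha\le\Psi$ for $g$. Together with \eqref{exc}, \eqref{delta}, and the choice of $J$, this yields
\begin{equation}\label{cantor}
\sum_\alpha\Psi(Dv)(U_\alpha^*)\le\sum_\alpha\Psi(Dg)(U_\alpha^*)+\frac CK\le\Psi(D^cg)(\Omega)+\frac CK .
\end{equation}

On $Z\cap(\Sigma\cup J)$, \eqref{psi} and \eqref{close} give $\psi([v],\nu)\le\psi([g],\nu)+CKs$. On the closures of the sets $V_j'$ we use $\psi(a,\nu)\le\Psi(a\otimes\nu)$ and the subadditivity of $\Psi$. If the outer traces were $\ell_j$, the energy belonging to a cube $R$ would be at most $r^N$ times that of its competitor. The actual outer trace differs from $\ell_j$ by at most $|g^{\rm out}-\ell_j|+CKs$. Collecting (G3), (G4), \eqref{Sig}, and \eqref{cantor}, we find $v\in SBV(\Omega;\R^N)$ and
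\begin{equation}\label{Ev}
\int_{\Omega\setminus Z}W(\nabla v)\,\de x+\int_{J_v}\psi([v],\nu_v)\,\de\cH^{N-1}\le\mathcal F(g,G)+C\tau .
\end{equation}

\emph{Step 6: Restoring injectivity.} We verify the assumptions of Lemma \ref{room}. If $q_l$ is a cell of one of the chosen cubes, then (G2) and \eqref{mass} give
\[
|Z_l|\le(\delta K^{2N}+\gamma/2)s^N\le\gamma s^N .
\]
Thus the cells with $l\in\mathcal I$ lie outside $Y$, and $\{\lambda=l\}\subset Z$ for them. Let $\bar\rho_l$ be the mean of $\rho$ on $q_l$. By \eqref{mass}, convexity, and \eqref{Th},
\[
\Theta\Big(\frac{|Z_l|}{(1+\tau)s^N}\Big)\le\frac{\Theta(\bar\rho_l)}{1+\tau}+\frac{\tau}{1+\tau}\Theta\Big(\frac\gamma\tau\Big)\le\fint_{q_l}\Theta(\rho)\,\de y+C\gamma .
\]
Since $\gamma s^N<|Z_l|$ for $l\in\mathcal I$, \eqref{Y} shows that the last term in $X$ is at most $C\delta$. By \eqref{exc} and \eqref{Sig},
\[
C_\tau s\sum_l\Per(Z_l)\le CC_\tau/K\le C\tau .
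\]

It remains to check that $s|D\lambda|(\Omega)\le C$. In $Z$ we have $sD\lambda=Dv$, whose mass is bounded by \eqref{cantor}, \eqref{close}, and \eqref{Sig}. In $V_j'$, \eqref{par} gives $s|D\lambda|(V_j')\le C|A_j'||V_j'|$. On $\partial V'_j$ we have $s|[\lambda]|\le|g^{\rm out}-\ell_j|+CKs$. The last two contributions have bounded sum by (G4) and \eqref{Sig}.

Hence $X\le C\tau$. Lemma \ref{room}, \eqref{psi}, and \eqref{Ev} provide $u\in\mathcal A(\Omega)$ with $E(u)\le\mathcal F(g,G)+C\tau$.

Finally, (G4) and \eqref{close} give $\|u-g\|_{L^1}\le C\tau$ for small $s$. The gradients are bounded in $L^p$, uniformly in $\tau$, and $|Z|\le C\tau$. Each $V_j'$ has diameter at most $\tau$, and on it the means of $\nabla u$ and $G$ differ by at most $\tau$. Testing with Lipschitz functions, we conclude that $\nabla u\rightharpoonup G$ in $L^p$ as $\tau\to0$. This completes the proof of Theorem \ref{relax}. \qed

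\subsection{Homogeneous surface densities}

\begin{proof}[Proof of Theorem \ref{hom}]
The set $\{\Psi\le1\}$ is the convex hull of the compact set $\{a\otimes\nu\colon\psi(a,\nu)\le1\}$. So $\Psi$ is convex and comparable to the norm, and the infimum defining it is attained with at most $N^2+1$ terms. Theorem \ref{relax} applies to the energy $\bar E\le E$ built with $\bar\psi$. By a diagonal argument, it suffices to approximate any $u\in\mathcal A(\Omega)$ with $\bar E(u)<\infty$ by maps $u'\in\mathcal A(\Omega)$, in such a way that $u'\to u$ and $\nabla u'\to\nabla u$ in $L^1$ and $\limsup E(u')\le\bar E(u)$.

Fix $\tau$, and let $k:=\lceil1/\tau\rceil$. By the rectifiability of $J_u$ and the Besicovitch covering theorem, there are finitely many disjoint closed cubes in $\Omega$ with the following properties. Each is centred at a point $x_0\in J_u$ and has two faces orthogonal to $\nu=\nu_u(x_0)$. It is crossed by a $C^1$ graph $\Gamma$ over $\nu^\perp$ which passes through $x_0$ and has slope at most $\tau$, and
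\[
\int_\Gamma\big(|u^+-u^+(x_0)|+|u^--u^-(x_0)|\big)\,\de\cH^{N-1}\le\tau|D^su|(\Gamma).
\]
Moreover, the complement of these graphs has $|D^su|$-measure at most $\tau$.

Fix one cube, and let $\Phi$ be the shear in the direction $\nu$ which maps $\Gamma-x_0$ into $\nu^\perp$, composed with the translation by $-x_0$. Put $a:=[u](x_0)$, and let $a\otimes\nu=\sum_ia_i\otimes\nu_i$ be an optimal decomposition. In the part of the cube where $0<\Phi\cdot\nu<\delta$, replace $u$ by
\[
v:=u^-(x_0)+\frac1k\sum_ia_i\Big\lfloor\frac{k\,\Phi\cdot\nu_i}{\delta}\Big\rfloor=u^-(x_0)+\frac{\Phi\cdot\nu}{\delta}\,a+O\Big(\frac{|a|}{k}\Big).
\]
For small $\delta$, the jumps inside this layer cost at most $(\bar\psi(a,\nu)+\omega(\tau)|a|)\cH^{N-1}(\Gamma)$. Here $\omega(\tau)\to0$ as $\tau\to0$, by the continuity of $\psi$. The traces of $u$ on the upper face of the layer converge in $L^1$ to $u^+$ as $\delta\to0$. So the jumps on the boundary of the layer have total variation at most $C\tau|D^su|(\Gamma)$ for small $\delta$.

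Let $Z$ be the union of the layers, and put $v:=u$ elsewhere. For small $\delta$ we obtain $|Dv|(\Omega)\le C$ and
\[
\int_{\Omega\setminus Z}W(\nabla v)\,\de x+\int_{J_v}\psi([v],\nu_v)\,\de\cH^{N-1}\le\bar E(u)+C(\tau+\omega(\tau)).
\]
The total perimeter of the pieces of $Z$ on which $v$ is constant is bounded, independently of $\delta$, by some number $\Pi$. Choose $s\le\tau/(C_\tau(1+\Pi))$, and then $\delta$ so small that $|Z|\le\min\{\gamma s^N,\tau\}$ and $\|v-u\|_{L^1}\le\tau$. Corollary \ref{tiny} gives the required $u'$, with $X\le C\tau$. We conclude by letting $\tau\to0$.
\end{proof}

\section{Proof of the approximation theorem}\label{s5}

\begin{proof}[Proof of Theorem \ref{approx}]
If the sequence exists, we may assume that $u_n$ and $\nabla u_n$ converge a.e. For nonnegative $\varphi\in C_c(\R^N)$, Fatou's lemma gives
\[
\int_\Omega\varphi(g)\det G\,\de x\le\liminf_n\int_\Omega\varphi(u_n)\det\nabla u_n\,\de x\le\int_{\R^N}\varphi\,\de y ,
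\]
which is \eqref{acc}.

Conversely, assume \eqref{acc}. By the area formula, $\det\nabla g\ne0$ a.e., and almost every list $\bA_{g,G}(y)$ satisfies the hypothesis of Proposition \ref{prop}(ii). Choose $t_i\downarrow0$ with $|\{\det G<t_i\}|\le2^{-i}$, and put $\vartheta:=\sum_i\chi_{(0,t_i)}$. Then $\vartheta(\det G)$ is integrable, and $\vartheta(t)\to\infty$ as $t\to0^+$.

For $k\in\mathbb N$, we apply Theorem \ref{relax} with $\psi=|a|$ and
\[
W(F)=k|F|^p+\frac1k\vartheta(\det F)\quad\text{for }\det F>0 .
\]
By Proposition \ref{prop}(ii), there is a sequence $\{u_n^k\}_n\subset\mathcal A(\Omega)$ with $u^k_n\to g$ in $L^1$, $\nabla u^k_n\rightharpoonup G$ in $L^p$, and
\[
\limsup_n\Big(k\|\nabla u^k_n\|_{L^p}^p+|D^su^k_n|(\Omega)\Big)\le k\|G\|_{L^p}^p+M+\frac Ck .
\]
Here $M:=C(N)(|Dg|(\Omega)+\|G\|_{L^1})$. Since the norm is weakly lower semicontinuous, it follows that
\[
\limsup_n|D^su_n^k|(\Omega)\le M+\frac Ck,\qquad\limsup_n\|\nabla u_n^k\|^p_{L^p}\le\|G\|_{L^p}^p+\frac Ck .
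\]
Along a suitable diagonal sequence, the gradients converge weakly to $G$ and their norms converge to that of $G$. They therefore converge strongly in $L^p$, and the bound on the total variation follows.
\end{proof}

\appendix
\section{Facts on $BV$ fields}\label{app}

\noindent(A1) Let $g\in BV(\Omega;\R^N)$. For a.e.\ $x$, the maps $z\mapsto(g(x+rz)-g(x))/r$ converge to $\nabla g(x)z$ as $r\to0$, in the $BV$ norm of every ball \cite[Section 3.7]{AFP}. Preimages under $g$ are always taken among these points. With this convention $g$ maps null sets to null sets, and for Borel $\varphi\ge0$,
\[
\int_\Omega\varphi\,|\det\nabla g|\,\de x=\int_{\R^N}\sum_{x\in g^{-1}(y)}\varphi(x)\,\de y .
\]
Up to a null set, $\Omega$ is a countable disjoint union of compact sets on each of which $g$ and $\nabla g$ agree with a $C^1$ map and its gradient. See \cite[3.1.8, 3.1.16, 3.2.5]{Fe}. Where $\det\nabla g\neq0$, these maps can be taken to be diffeomorphisms, after a further subdivision.

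\smallskip
\noindent(A2) Let $f\in BV(V)$, let $s>0$, and let $\Phi\ge0$ be convex and positively $1$-homogeneous on $\R^N$. The coarea formula \cite[Theorem 3.40]{AFP} gives, for every Borel set $S\subset V$,
\[
\int_0^1s\,\Phi\big(D\lfloor f/s-t\rfloor\big)(S)\,\de t\le\Phi(Df)(S).
\]
The integer-valued functions which appear here belong to $SBV$ for a.e.\ $t$.

\smallskip
\noindent(A3) A bounded $BV$ function $f$ satisfies $|Df|(S)\le2\|f\|_\infty\cH^{N-1}(S)$ for Borel sets $S$. Its product with $\chi_P$, where $P$ has finite perimeter, is in $BV$, and it is in $SBV$ if $f$ is. The additional variation is at most $\|f\|_\infty\Per(P)$. If $U$ is bounded and open and $\cH^{N-1}(\partial U)<\infty$, a bounded function in $BV(U)$, extended by zero, is in $BV(\R^N)$. The space $SBV$ is closed in the $BV$ norm. See \cite[Chapters 3 and 4]{AFP}.

\smallskip
\noindent(A4) By Alberti's rank-one theorem \cite{Al2}, $\frac{\de D^cg}{\de|D^cg|}$ has rank one $|D^cg|$-a.e. It can be approximated in $L^1(|D^cg|)$ by functions which are constant on the cubes of a fine grid. Projecting the values onto the rank-one matrices of norm one at most doubles the error.

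\end{document}
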